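# Concentration inequalities for the missing mass of a Markov chain, with applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The missing mass of a Markov chain at time $n$ is the stationary probability of the states that the chain has not yet visited. For independent samples it is sub-Gaussian with variance factor of order $1/n$, whatever the distribution. We prove the corresponding statement for stationary Markov chains on countable state spaces, reversible or not. If $T$ steps contract centered functions by a factor $1/2$ in $L^2$, then the missing mass is sub-Gaussian around its mean, on both tails, with variance factor $CT/n$ for a universal constant $C$. This order cannot be improved. The result follows from a Bernstein inequality whose variance factor is expressed through an auxiliary infinite urn scheme. The best previous bound at the scale of the fluctuations concerned the variance and involved the mixing time, which may be infinite when $T$ is finite. We give applications to power laws, to arbitrary initial distributions and to the vacant set of a random walk on an expander.

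## 1. Introduction

A text, a genome or the crawl of a network displays only some of the states that its source can produce. The probability of the remaining states measures how incomplete the record is. Its fluctuations are well understood for independent observations, but these sources have memory. How much concentration does memory cost?

*Problem setting.* Let $(X_t)_{t\ge1}$ be a Markov chain on a countable set, with transition matrix $P$ and a positive invariant probability $\pi$. Unless stated otherwise, $X_1\sim\pi$. The *missing mass* is
$$M_n=\sum_x\pi_x\,\mathbb I\{x\notin\{X_1,\dots,X_n\}\}.$$
For independent observations, McAllester and Ortiz [15] proved that $\mathbb P\{|M_n-\mathbb EM_n|\ge\varepsilon\}\le2e^{-n\varepsilon^2}$ for every $\pi$. The problem is to decide whether such an inequality holds for Markov chains, with $n$ replaced by an effective sample size.

Let $\Pi$ be the matrix whose rows all equal $\pi$. Throughout the paper, $T$ is a positive integer such that
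$$\|P^T-\Pi\|_{L^2(\pi)\to L^2(\pi)}\le1/2.\tag{1.1}$$
For a reversible chain with absolute spectral gap $\gamma$, one may take $T=\lceil1/\gamma\rceil$. For any chain, let $d(t)=\sup_y\|P^t(y,\cdot)-\pi\|_{\rm TV}$ and $t_{\rm mix}=\min\{t\ge1:d(t)\le1/4\}$. Interpolation between $L^1$ and $L^\infty$ gives $\|P^t-\Pi\|\le2\sqrt{d(t)}$. Since $d(kt_{\rm mix})\le2^{-k}$, one may also take $T=4t_{\rm mix}$.

The usual tools do not apply. The indicators in $M_n$ need not be negatively associated, since neighboring states tend to be missed together. The missing mass is not a sum of functions of the individual observations, and changing one observation can change it by a constant.

*Contributions.* We answer the question positively, with effective sample size $n/T$. The starting point is the method of Ben-Hamou, Boucheron and Ohannessian [2] for independent samples. They split the log-Laplace transform of the missing mass over the urns and rewrite it as a series of expected Poissonized occupancy counts. We attach to each Markov chain an urn scheme with fractional multiplicities for which such a series bound survives. That bound is not centered, and the second part of the work recovers the exact centering under (1.1) alone.

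*Organization.* Section 2 summarizes the results and earlier work. Section 3 states the main theorem and the estimates leading to it. Section 4 examines tightness, Section 5 gives applications, and Section 6 lists remaining questions. The proofs are in Section 7.

## 2. Summary of results

*Terminology.* As in [4], a random variable $Z$ is *sub-Gaussian* with variance factor $v$ if
$$\log\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le v\lambda^2/2$$
for all real $\lambda$, and *sub-Gaussian on the left tail* if this holds for $\lambda\le0$. It is *sub-gamma on the right tail*, with variance factor $v$ and scale $b$, if the left side is at most $v\lambda^2/(2(1-b\lambda))$ for $0\le\lambda<1/b$. To treat both tails together, we set
$$\Lambda(Z)=\max_\pm\log\mathbb Ee^{\pm(Z-\mathbb EZ)}.$$
We write $\phi(z)=e^z-1-z$ and $[m]=\{1,\dots,m\}$. The letters $C,c$ denote positive universal constants that may change from line to line.

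*Main results.* For every chain satisfying (1.1), every $n$ and every $\varepsilon>0$,
$$\mathbb P\{|M_n-\mathbb EM_n|\ge\varepsilon\}\le2\exp(-cn\varepsilon^2/T).\tag{2.1}$$
When the missing mass is small, more is true. For $s\ge0$, each of the inequalities
$$M_n\ge\mathbb EM_n-\sqrt{2v_ns},\qquad M_n\le\mathbb EM_n+\sqrt{2v_ns}+CTs/n$$
holds with probability at least $1-e^{-s}$, with a variance factor satisfying
$$v_n\le\frac{CT}n\sum_x\pi_xe^{-n\pi_x/(100T)}.\tag{2.2}$$
For each regularly varying $\pi$ of index $\alpha\in(0,1)$, there are chains whose variance has this order. With $t_{\rm mix}$ in place of $T$, inequality (2.1) holds for every initial distribution.

*Historical notes and related work.* The study of the missing mass goes back to Good [10]. For independent samples, its concentration was established by McAllester and Schapire [16] and sharpened in [15] and by Berend and Kontorovich [3]. The Bernstein form is due to [2].

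For Markov chains, Skorski [20] bounded the probability of avoiding a set by the corresponding probability for a smaller independent sample. Such a comparison controls the right tail above the mean of the comparison scheme, which can exceed $\mathbb EM_n$ by a constant. We use his idea in Proposition 3.2, comparing with independent blocks in place of independent symbols.

Pananjady, Muthukumar and Thangaraj [18] introduced a windowed Good–Turing estimator and bounded $\operatorname{Var}M_n$ by $t_{\rm mix}/n$ up to logarithmic factors. See [17] for the masses of other frequencies. Recently Skorski [21] removed the logarithms and proved $\operatorname{Var}M_n\le Ct_{\rm mix}/n$. Inequality (2.1) strengthens this in two ways: it gives Gaussian tails, and it needs only the spectral condition (1.1). We know of no earlier proof of either improvement.

Spectral concentration bounds for sums $\sum_tf(X_t)$ are due to Gillman [9] and Lezaud [14]. Paulin [19] treats nonreversible chains and, in terms of mixing times, functions with bounded differences. Černý, Teixeira and Windisch [5] studied vacant sets on expanders by cutting the walk into independent pieces. Other borrowed techniques are credited where they are used.

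## 3. Distribution-free concentration

### 3.1. An urn scheme attached to the chain

Divide time into *blocks* of length $T$, and let
$$S_k=\{X_t:(k-1)T<t\le kT\}.$$
For a finite set $I$ of blocks, let $R_I=\bigcup_{k\in I}S_k$ be the visited set and $U_I$ its complement. Define
$$q(A)=\mathbb P\{S_1\cap A\ne\emptyset\},\qquad q_x=q(\{x\}),\qquad w_x=\pi_x/q_x.$$
Then $\pi_x\le q_x\le1$ and $\sum_xw_xq_x=1$. We regard the state $x$ as a fractional number $w_x$ of urns, each of probability $q_x$. The expected occupancy counts of this scheme at Poisson time $t$ are
$$\Phi_r(t)=\sum_xw_xe^{-tq_x}\frac{(tq_x)^r}{r!}.$$
For independent samples and $T=1$, we have $q_x=\pi_x$ and $w_x=1$.

For a nonnegative function $u$ on the states, put
$$u(A)=\sum_{x\in A}u_x,\qquad\langle u\rangle=\mathbb Eu(S_1)=\sum_xu_xq_x.$$
We call $u$ a *weight* if its support is finite. The subscript in $\mathbb P_y$ and $\mathbb E_y$ means that $X_1=y$.

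A block may contain $T$ distinct states, but on average it meets a bounded number of urns.

**Proposition 3.1.** *For all states $x,y$:*

(i) $\mathbb E_yw(S_1)\le2$.

(ii) $\mathbb E[w(S_1)\mid x\in S_1]\le3$.

(iii) *If $0\le u\le\theta w$, then $\mathbb E_yu(S_1)^r\le r!\,(2\theta)^{r-1}\mathbb E_yu(S_1)$ for every integer $r\ge1$.*

This property replaces negative association and yields a counterpart of [2, Proposition 3.8].

**Proposition 3.2.** *Let $I$ be a finite nonempty set of blocks and $t=|I|/8$. For every $u\ge0$,*
$$\log\mathbb Ee^{u(U_I)}\le\frac16\sum_xw_xe^{-tq_x}\big(e^{6u_x/w_x}-1\big).$$
*For $u=\lambda\pi$, the right side equals $\frac16\sum_{r\ge1}(6\lambda/t)^r\Phi_r(t)$. If $u\le\lambda\pi$ with $\lambda\le|I|/96$, then*
$$\log\mathbb Ee^{u(U_I)}\le\sum_xu_xe^{-|I|q_x/16}.\tag{3.1}$$

The series starts at $r=1$, and its first term is only an upper bound on the mean. It therefore suffices for the states that are rarely missed. The other states require the estimates below.

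### 3.2. Short trajectories and decoupling

We begin with a variance bound over periods in which each state under consideration appears in at most one block on average.

**Proposition 3.3.** *If $u\le\theta w$ is a weight supported on $\{x:q_x\le1/m\}$, then*
$$\operatorname{Var}u(R_{[m]})\le C\theta m\langle u\rangle.$$

A *segment* is a set of consecutive blocks. Condition (1.1) does not make distant segments nearly independent in total variation at any uniform rate. Their visited sets can nevertheless be decoupled inside an exponential moment.

**Proposition 3.4.** *Let $I_1,\dots,I_K$ be successive segments of at most $\ell$ blocks each, separated by gaps of at least $g\ge1$ blocks. Let $R=\bigcup_iR_{I_i}$, and let $R^*$ be the union of independent copies of $R_{I_1},\dots,R_{I_K}$. For every weight $u\le w/128$,*
$$\Lambda(u(R))\le2\Lambda(u(R^*))+2K\,2^{-g}e^{14\ell\langle u\rangle}.$$

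A first application upgrades the variance bound to an exponential bound.

**Proposition 3.5.** *There is a universal $\theta_0>0$ with the following property. Let $0<\theta\le\theta_0$, and let $u\le\theta w$ be a weight supported on $\{x:q_x\le1/m\}$ with $m\langle u\rangle\le\theta^{-1/8}$. Then*
$$\Lambda(u(R_{[m]}))\le C\theta m\langle u\rangle.$$

### 3.3. Missing mass

A second application of decoupling passes from short trajectories to long ones.

**Proposition 3.6.** *There is a universal $c_0\in(0,1)$ with the following property. Let $N$ be a positive integer, $a\ge1$, $\lambda\ge\sqrt N$ and $\theta=\lambda a/N$, and suppose that $\theta a^8\le c_0$. For every weight $u\le\lambda\pi$ supported on $\{x:Nq_x\le a\}$,*
$$\Lambda(u(U_{[N]}))\le C\theta a\Big(1+\sum_xu_xe^{-Nq_x/48}\Big).$$

Grouping the states according to the size of $q_x$ gives the main theorem. Let
$$\rho_n=\sum_x\pi_xe^{-nq_x/(100T)}\le1.$$
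This is $\Phi_1(t)/t$, the expected missing mass of the auxiliary scheme, at $t=n/(100T)$.

**Theorem 3.7.** *There is a universal constant $C$ such that, for every stationary chain satisfying (1.1) and every $n\ge1$, the following hold with $v_n=CT\rho_n/n$.*

(i) *$M_n$ is sub-Gaussian on the left tail with variance factor $v_n$.*

(ii) *$M_n$ is sub-gamma on the right tail with variance factor $v_n$ and scale $CT/n$.*

(iii) *$M_n$ is sub-Gaussian with variance factor $CT/n$.*

In particular, $\operatorname{Var}M_n\le v_n$. Part (iii) gives (2.1), and $q_x\ge\pi_x$ gives (2.2).

## 4. Tightness and regular variation

The factor $T/n$ is necessary already for the variance.

**Example 1.** Let $P=(1-p)\mathrm{Id}+p\Pi$, where $1/p\ge2$ is an integer. The smallest admissible $T$ is of order $1/p$. Given the number $J\sim\mathrm{Bin}(n-1,p)$ of resampling steps, $M_n$ is the missing mass of $J+1$ independent draws.

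Take $\pi$ uniform on $k\ge2$ states, $n=1+k/p$ and $z=1-1/k$. Then $\mathbb E[M_n\mid J]=z^{J+1}$ and $\mathbb Ez^J=(1-p/k)^{n-1}\ge e^{-2}$. Moreover,
$$\mathbb Ez^{2J}=\Big((1-p/k)^2+\frac{p(1-p)}{k^2}\Big)^{n-1}\ge(\mathbb Ez^J)^2\Big(1+\frac{1-p}k\Big).$$
Hence $\operatorname{Var}M_n\ge\operatorname{Var}z^{J+1}\ge c/k$, which is of order $T/n$.

Now suppose that $\pi$ is regularly varying in Karlin's sense [11]:
$$|\{x:\pi_x\ge1/t\}|\sim t^\alpha\mathcal L(t),\qquad t\to\infty,\tag{4.1}$$
where $0<\alpha<1$ and $\mathcal L$ is slowly varying. Then $\sum_x\pi_xe^{-t\pi_x}$ is of order $t^{\alpha-1}\mathcal L(t)$, and the missing mass of $j$ independent draws has variance of order $j^{\alpha-2}\mathcal L(j)$; see [2, Theorem 4.2].

By (2.2), $v_n$ is at most of order $(n/T)^{\alpha-2}\mathcal L(n/T)$. The chain of Example 1 with this $\pi$ attains that order, because $\operatorname{Var}M_n\ge\mathbb E\operatorname{Var}(M_n\mid J)$ and $J/(np)\to1$ in probability. For general chains we obtain relative concentration.

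**Corollary 4.1.** *Assume (1.1) and (4.1). There is $c'=c'(\alpha,T)>0$ such that, for all large $n$ and all $\varepsilon\in(0,1]$,*
$$\mathbb P\{|M_n/\mathbb EM_n-1|>\varepsilon\}\le2\exp\big(-c'\varepsilon^2n^\alpha\mathcal L(n)\big).$$
*In particular, $M_n/\mathbb EM_n\to1$ almost surely.*

## 5. Applications

### 5.1. Arbitrary initial distributions

When the mixing time is finite, stationarity can be dropped.

**Corollary 5.1.** *For every initial distribution, $M_n$ is sub-Gaussian with variance factor $Ct_{\rm mix}/n$.*

### 5.2. The vacant set of a random walk

Let $V_n$ be the number of vertices not visited by time $n$ by a stationary simple or lazy random walk on a regular graph with $k$ vertices. Since $V_n=kM_n$, the following is a special case of (2.1).

**Corollary 5.2.** *If the walk has absolute spectral gap $\gamma>0$, then*
$$\mathbb P\{|V_n-\mathbb EV_n|\ge\varepsilon k\}\le2\exp(-c\gamma n\varepsilon^2).$$

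On bounded-degree expanders, with $n$ proportional to $k$, fluctuations are thus $O(\sqrt k)$, and deviations of order $k$ have probability exponentially small in $k$. This exponential order is optimal, since the walk stays on a single edge with probability $e^{-O(k)}$. A bound through the mixing time would lose a factor $\log k$ in the exponent.

## 6. Discussion

### 6.1. The variance factor

We have not optimized the constants. The factor $v_n$ involves $\Phi_1$, whereas the variance for independent samples is governed by $\Phi_2$. The two have the same order under (4.1), but not when $\alpha=1$. Whether $\Phi_2$ can be used on the left tail remains open.

### 6.2. Estimation

Theorem 3.7 reduces confidence intervals for the random quantity $M_n$ to confidence intervals for its mean. We do not prove tail bounds for the windowed estimators of [18, 21], or for the mass of the states seen exactly $r\ge1$ times. Our decoupling uses the fact that a second visit leaves the visited set unchanged, so these quantities would need a further argument.

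## 7. Proofs

### 7.1. Fundamental techniques

#### 7.1.1. Log-Laplace transforms

On bounded random variables, $\Lambda$ is convex, even and invariant under adding constants, and $\Lambda(0)=0$. In particular, $\Lambda(tZ)$ is nondecreasing in $t\ge0$. Jensen's inequality gives
$$\Lambda(Z)\le\log\mathbb Ee^Z\quad\text{if }Z\ge0,\tag{7.1}$$
and, for every constant $z_0$,
$$\Lambda(Z)\le2\max_\pm\log\mathbb Ee^{\pm(Z-z_0)}.\tag{7.2}$$
We have $\phi(|z|)\le\phi(z)+\phi(-z)$, and $\phi(\pm tz)\le t^2\phi(|z|)$ for $0\le t\le1$. Hence, for such $t$,
$$\mathbb E\phi(|Z-\mathbb EZ|)\le2(e^{\Lambda(Z)}-1),\qquad\Lambda(tZ)\le2t^2(e^{\Lambda(Z)}-1).\tag{7.3}$$

#### 7.1.2. Independent random sets

We use Finner's inequality [7] in the following form. Let $(\xi_B)$ be independent variables indexed by a family of subsets $B$ of a finite set. Suppose that $f_x\ge0$ depends only on $(\xi_B)_{B\ni x}$, and that $\alpha_x\in(0,1]$ satisfy $\sum_{x\in B}\alpha_x\le1$ for every $B$ in the family. Then
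$$\mathbb E\prod_xf_x\le\prod_x\big(\mathbb Ef_x^{1/\alpha_x}\big)^{\alpha_x}.$$

We also use a martingale. Let $R_1^*,\dots,R_K^*$ be independent random sets and $p_{x,i}=\mathbb P\{x\in R_i^*\}$. Let $Z^*$ be the $u$-weight of the complement of their union, and $Z_i=\mathbb E[Z^*\mid R_1^*,\dots,R_i^*]$. Then
$$Z_{i-1}-Z_i=\sum_xu_x^{(i)}\big(\mathbb I\{x\in R_i^*\}-p_{x,i}\big),\tag{7.4}$$
where
$$u_x^{(i)}=u_x\,\mathbb I\{x\notin R_1^*\cup\dots\cup R_{i-1}^*\}\prod_{j>i}(1-p_{x,j})\le u_x.$$
Given the past, (7.4) is thus the centered $u^{(i)}$-weight of $R_i^*$.

#### 7.1.3. Spectral estimates

Let $f$ depend on the blocks up to $k$, and let $f'$ depend on the blocks after $k+g$. The Markov property and (1.1) give
$$|\operatorname{Cov}(f,f')|\le2^{-g}\sqrt{\operatorname{Var}f\,\operatorname{Var}f'}.\tag{7.5}$$

The next lemma is a version of the hitting property of expander walks [1].

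**Lemma 7.1.** *For every set $A$ of states, $\mathbb P\{A\cap R_I=\emptyset\}\le e^{-|I|q(A)/4}$.*

*Proof.* Select $r\ge|I|/2$ blocks of $I$ whose indices have the same parity. Their trajectories form a Markov chain with a common marginal $\mu$. Let $\Pi_\mu$ be the projection on constants in $L^2(\mu)$. By (7.5), each transition operator $Q$ of this chain satisfies $\|Q-\Pi_\mu\|\le1/2$. Since $Q$ preserves both constants and centered functions, $Q=(\Pi_\mu+Q')/2$ with $\|Q'\|\le1$.

Let $D$ be multiplication by the indicator that a block misses $A$. Then $\|D\Pi_\mu D\|=\|D1\|^2=1-q(A)$, so $\|DQD\|\le1-q(A)/2$. The selected blocks all miss $A$ with probability
$$\big\langle D1,(DQ_1D)\cdots(DQ_{r-1}D)D1\big\rangle\le(1-q(A)/2)^r.\qquad\square$$

Finally, let $\tau_x$ be the time of the first visit to $x$. By stationarity,
$$\mathbb P\{\tau_x=t+1\}\le\mathbb P\{X_2,\dots,X_t\ne x,\ X_{t+1}=x\}=\mathbb P\{\tau_x=t\}.$$
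Hence $t\mapsto\mathbb EM_t$ is nonincreasing and convex, with $M_0=1$.

### 7.2. The urn scheme

**Proof of Proposition 3.1.** Put $G_x=\sum_{s=0}^{T-1}P^s(x,x)$. The strong Markov property at $\tau_x$ gives
$$T\pi_x\le q_xG_x,\qquad\mathbb P_y\{x\in S_1\}\,G_x\le\sum_{t=1}^{2T-1}\mathbb P_y\{X_t=x\}.$$
The first inequality says that $w_x\le G_x/T$. Summing the second over $x$ then proves (i).

Distinguishing which of $x$ and $z$ is visited first,
$$\mathbb P\{x,z\in S_1\}\le q_x\mathbb P_x\{z\in S_1\}+q_z\mathbb P_z\{x\in S_1\}.$$
Multiply by $w_z$ and sum over $z$. The first term contributes at most $2q_x$, by (i). The second contributes $\sum_z\pi_z\mathbb P_z\{x\in S_1\}=q_x$. This proves (ii).

For (iii) we follow Khas'minskii's argument [12]. We have
$$u(S_1)^r\le r!\sum_{x_1,\dots,x_r}u_{x_1}\cdots u_{x_r}\,\mathbb I\{\tau_{x_1}\le\dots\le\tau_{x_r}\le T\}.$$
Given the path up to $\tau_{x_{r-1}}$, the sum over $x_r$ has expectation at most $\mathbb E_{x_{r-1}}u(S_1)\le2\theta$. Repeating this step $r-1$ times proves (iii). $\square$

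**Proof of Proposition 3.2.** By monotone convergence, we may assume that $u$ has finite support $F$. Then
$$\mathbb Ee^{u(U_I)}=\sum_{A\subset F}\prod_{x\in A}(e^{u_x}-1)\;\mathbb P\{A\cap R_I=\emptyset\}.$$
The coefficients are nonnegative. By Lemma 7.1, the sum can only increase if $R_I$ is replaced by the union of a Poisson number, with mean $|I|/4$, of independent copies of $S_1$. It increases further if we discard the copies $S$ with $w(S)>6$.

By Proposition 3.1(ii) and Markov's inequality,
$$\mathbb P\{x\in S_1,\ w(S_1)\le6\}\ge q_x/2.$$
So the indicator $Y_x$ that no retained copy contains $x$ has mean at most $e^{-tq_x}$.

For $B\subset F$ with $w(B)\le6$, let $\xi_B$ count the retained copies with $S\cap F=B$. These counts are independent, and $Y_x$ depends only on those with $B\ni x$. Finner's inequality with $\alpha_x=w_x/6$ gives
$$\log\mathbb Ee^{\sum_xu_xY_x}\le\sum_x\frac{w_x}6\log\Big(1+e^{-tq_x}\big(e^{6u_x/w_x}-1\big)\Big).$$
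This implies the first bound. For $u=\lambda\pi$ we have $u_x/w_x=\lambda q_x$, and expanding the exponential gives the series. For (3.1), use $e^z-1\le ze^z$ and $6u_x/w_x\le|I|q_x/16$. $\square$

We also need an upper bound for the visited set. It follows from a perturbation argument of the kind used in [9, 14].

**Lemma 7.2.** *For a weight $u\le w/64$, the operator $B_uf(y)=\mathbb E_y[e^{u(S_1)}f(X_{T+1})]$ has norm at most $e^{3\langle u\rangle}$ on $L^2(\pi)$. Consequently,*
$$\log\mathbb Ee^{u(R_I)}\le3|I|\langle u\rangle.\tag{7.6}$$

*Proof.* Let $Y=u(S_1)$. Summing the moments in Proposition 3.1(iii), with $\theta=1/64$, gives
$$\mathbb E_y(e^Y-1)\le2\mathbb E_yY,\qquad\mathbb E_y(e^Y-1)^2\le\tfrac14\mathbb E_yY\le\tfrac1{128}.$$
Write $B_u=P^T+V$. By these bounds and Cauchy–Schwarz,
$$\|V\|\le\tfrac14,\qquad0\le\langle1,V1\rangle\le2\langle u\rangle,\qquad\max(\|V1\|,\|V^*1\|)\le b:=\tfrac12\sqrt{\langle u\rangle}.$$
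Decompose $L^2(\pi)$ into constants and centered functions. Then $\|B_u\|$ is at most the largest eigenvalue of
$$\begin{pmatrix}1+2\langle u\rangle&b\\b&3/4\end{pmatrix}.$$
Since $2bst\le4b^2s^2+t^2/4$, this eigenvalue is at most $1+3\langle u\rangle$.

For (7.6), bound $u(R_I)$ by $\sum_{k\in I}u(S_k)$. The resulting expectation is $\langle1,H1\rangle$, where $H$ is a product of $|I|$ factors $B_u$ and powers of $P$. $\square$

### 7.3. Short trajectories and decoupling

**Proof of Proposition 3.3.** We halve the trajectory recursively, as in Le Gall's analysis of the range [13]. By homogeneity, take $\theta=1$. Fix $\bar q>0$. Let $\kappa(m)$ be the least constant such that
$$\operatorname{Var}u(R_{[m]})\le\kappa(m)^2m\langle u\rangle$$
for all weights $u\le w$ supported on $\{x:q_x\le\bar q\}$. Proposition 3.1(iii) gives $\|u(R_I)\|_2\le2|I|\sqrt{\langle u\rangle}$, so $\kappa(m)\le2\sqrt m$. We show that $\kappa(m)\le C$ when $m\bar q\le1$.

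For $m$ above a universal constant, write $m=2\ell+g$ with $\ell\ge1$ and $m^{1/4}\le g\le m^{1/4}+2$. Let $R'$ and $R''$ be the sets visited in the first and last $\ell$ blocks, and put $\delta=2^{-g}$. Then
$$u(R_{[m]})=u(R')+u(R'')-H+\Gamma,$$
where $H=u(R'\cap R'')$ and $\|\Gamma\|_2\le2g\sqrt{\langle u\rangle}$. By (7.5),
$$\operatorname{Var}\big(u(R')+u(R'')\big)\le(1+\delta)\kappa(\ell)^2m\langle u\rangle.$$

Let $H^*$ be the version of $H$ in which $R'$ and $R''$ are independent. Apply (7.5) to the events $\{x,y\in R'\}$ and $\{x,y\in R''\}$, including the case $x=y$, and sum. This gives
$$\mathbb EH^2\le\mathbb E(H^*)^2+\delta\,\mathbb Eu(R')^2,\qquad\mathbb EH\ge\mathbb EH^*-\delta\,\mathbb Eu(R').$$
Since $\mathbb EH^*\le\mathbb Eu(R')$, it follows that
$$\operatorname{Var}H\le\operatorname{Var}H^*+3\delta\,\mathbb Eu(R')^2\le\operatorname{Var}H^*+12\delta\ell^2\langle u\rangle.$$

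Let $p_x=\mathbb P\{x\in R'\}\le\ell\bar q$. Condition on $R''$ and apply the definition of $\kappa(\ell)$ to the weights $u\mathbb I_{R''}$ and $up=(u_xp_x)_x$. The law of total variance gives
$$\operatorname{Var}H^*\le2\kappa(\ell)^2\ell\langle up\rangle\le2\kappa(\ell)^2\ell^2\bar q\langle u\rangle.$$
Adding standard deviations, we obtain
$$\kappa(m)\le\big(1+Cm^{-1/4}+\sqrt{m\bar q}\big)\kappa(\ell)+Cm^{-1/4}.$$
Iterate until the length falls below a universal constant. The length is at least halved at each step, so the successive values of $m^{-1/4}$ and of $\sqrt{m\bar q}$ have bounded sums. Hence $\kappa(m)\le C$. $\square$

**Proof of Proposition 3.4.** We expand the transitions across the gaps around $\Pi$, as in [6], and use vector-valued transfer operators, as in [8]. To do so, we represent unions of sets by products of idempotent matrices.

*Step 1: the representation.* Fix $\sigma\in\{-1,1\}$ and a weight $u'\le u$. For $x$ in the support of $u$, let $\beta_x=e^{\sigma u'_x}$ and
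$$J_x=\begin{pmatrix}\sqrt{\beta_x}\\\sqrt{|\beta_x-1|}\end{pmatrix}\begin{pmatrix}\sqrt{\beta_x}&-\sigma\sqrt{|\beta_x-1|}\end{pmatrix}.$$
The row times the column equals $1$, so $J_x^2=J_x$. The upper left entry of $J_x$ is $\beta_x$, and
$$\|J_x\|=\beta_x+|\beta_x-1|\le e^{2u'_x}.$$

On the Euclidean space $\mathcal H=\bigotimes_x\mathbb R^2$, let $J(A)$ act as $J_x$ on the factors with $x\in A$ and as the identity on the others. Let $\Omega$ be the tensor product of the first basis vectors. Then
$$J(A)J(A')=J(A\cup A'),\qquad\langle\Omega,J(A)\Omega\rangle=e^{\sigma u'(A)},\qquad\|J(A)\|\le e^{2u'(A)}.$$

For $m\le\ell$, define an operator on $L^2(\pi;\mathcal H)$ by
$$\mathcal A_mf(y)=\mathbb E_y\big[J(R_{[m]})f(X_{mT+1})\big].$$
Pointwise, $\|\mathcal A_mf\|_{\mathcal H}\le B_{2u}^m\|f\|_{\mathcal H}$. Lemma 7.2 therefore gives $\|\mathcal A_m\|\le e^{6\ell\langle u\rangle}$.

*Step 2: the expansion.* Append to the trajectory of each segment the state that immediately follows it. Consecutive trajectories are then joined by kernels $P^{g_iT}=\Pi+\Delta_i$, where $g_i\ge g$ and $\|\Delta_i\|\le2^{-g}$. The same norm bound holds on $L^2(\pi;\mathcal H)$, coordinate by coordinate.

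Expanding these $K-1$ kernels writes the joint law of the trajectories as $\sum_{D\subset[K-1]}\mu_D$. Here $\mu_D$ is the finite signed measure that uses $\Delta_i$ for $i\in D$ and $\Pi$ elsewhere. Call a segment *bound* if it adjoins a gap in $D$, and *free* otherwise. There are at most $2|D|$ bound segments. The measure $\mu_D$ is the product of the stationary laws of the free segments and a signed measure on the bound ones.

Fix the free segments, let $R_{\rm f}$ be the set that they visit, and take $u'=u\mathbb I_{R_{\rm f}^c}$. If $R_{\rm b}$ is the set visited by the bound segments, then $u(R)=u(R_{\rm f})+u'(R_{\rm b})$. By Step 1, the integral of $e^{\sigma u'(R_{\rm b})}$ over the bound segments has the form
$$\big\langle\Omega,\ \mathcal A_{m_1}L_1\mathcal A_{m_2}\cdots L_{r-1}\mathcal A_{m_r}\Omega\big\rangle_{L^2(\pi;\mathcal H)}.$$
Here $r\le2|D|$, exactly $|D|$ of the $L_j$ are operators $\Delta_i$, and the others equal $\Pi$. The absolute value of this integral is at most $(2^{-g}e^{12\ell\langle u\rangle})^{|D|}$.

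*Step 3: summation.* Adding independent copies of the bound segments to $R_{\rm f}$ produces a copy of $R^*$. The added weight is nonnegative, and its conditional mean is at most $2|D|\ell\langle u\rangle$. By Jensen's inequality, for either sign,
$$\mathbb Ee^{\sigma u(R_{\rm f})}\le e^{2|D|\ell\langle u\rangle}\,\mathbb Ee^{\sigma u(R^*)}.$$
Summing over $D$ yields
$$\mathbb Ee^{\sigma u(R)}\le\big(1+2^{-g}e^{14\ell\langle u\rangle}\big)^{K-1}\,\mathbb Ee^{\sigma u(R^*)}.$$
Now apply (7.2) with $z_0=\mathbb Eu(R^*)$. $\square$

**Proof of Proposition 3.5.** Put $Z=u(R_{[m]})$, $\mu=m\langle u\rangle$ and $s=\theta^{-1/8}$. Then $\mu\le s$ and $\langle u\rangle\le\theta=s^{-8}$. We choose $\theta_0$ small, so that $s$ is large. By (7.1) and (7.6), $\Lambda(sZ)\le3s\mu$. We claim that also
$$\Lambda(sZ)\le C.\tag{7.7}$$

This is clear if $s\mu\le1$. Otherwise $m\ge s^7$. Take
$$K=\lceil s^4\rceil,\qquad g=\lceil s\rceil,\qquad\ell=\lfloor m/K\rfloor-g\ge1.$$
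Place in $[m]$ a family of $K$ segments of length $\ell$ with gaps $g$, and let $R$ be the set that they visit. At most $K(g+1)$ blocks are left over. The weight $\tilde u=2su$ satisfies $\langle\tilde u\rangle\le2s^{-7}$ and $\ell\langle\tilde u\rangle\le2s^{-2}$.

Write $2sZ=\tilde u(R)+\Gamma$. The remainder $\Gamma$ is nonnegative and at most the $\tilde u$-weight of the set visited in the leftover blocks. By (7.1) and (7.6),
$$\Lambda(\Gamma)\le3K(g+1)\langle\tilde u\rangle\le C.$$

For every weight $u'\le\tilde u$, we have $s^2u'\le2s^{-5}w\le w/64$. The same two inequalities give $\Lambda(s^2u'(R_{[\ell]}))\le6$, and (7.3) then gives $\Lambda(u'(R_{[\ell]}))\le Cs^{-4}$. Applying this to each increment in (7.4), we get $\Lambda(\tilde u(R^*))\le CKs^{-4}\le C$. Since $K2^{-g}\le C$, Proposition 3.4 gives $\Lambda(\tilde u(R))\le C$. Convexity proves (7.7).

The two bounds on $\Lambda(sZ)$, together with (7.3), imply
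$$\mathbb E\phi(s|Z-\mathbb EZ|)\le Cs\mu.$$
For $s\ge2$, considering $|z|\le1$ and $|z|>1$ separately shows that
$$\phi(z)\le z^2+2e^{1-s}\phi(s|z|).$$
Therefore $\Lambda(Z)\le\operatorname{Var}Z+Cse^{-s}\mu$. Proposition 3.3 and the inequality $se^{-s}\le C\theta$ finish the proof. $\square$

### 7.4. Missing mass

**Proof of Proposition 3.6.** We take $c_0$ small enough for all the smallness conditions below. Put
$$\bar q=a/N,\qquad Z=u(U_{[N]}),\qquad W=\sum_xu_xe^{-Nq_x/48}.$$
Since $\theta=\lambda\bar q$, we have $u\le\theta w$ and $\langle u\rangle\le\theta$. Since $\lambda^2\ge N$ and $a\ge1$, we have $\bar q\le\theta^2$. Define
$$g=\lceil\theta^{-1/8}\rceil\ge a,\qquad\beta=\langle u\rangle+g\bar q\le2\theta,$$
and let $L$ be the largest even integer not exceeding $1/(100\beta)$. Then
$$\frac1L\le200\beta\le400\theta,\qquad Lg\langle u\rangle\le\frac g{100},\qquad Lg\bar q\le\frac1{100}.\tag{7.8}$$
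In particular, $Lg\le N/100$.

*Step 1: making gaps.* Give block $k$ the color $\lceil k/g\rceil$ modulo $L$. Let $I^{(h)}$ be the set of blocks in $[N]$ whose color is not $h$, and let $Z^{(h)}=u(U_{I^{(h)}})$. Write
$$Z=\frac1L\sum_hZ^{(h)}-\Gamma.$$
Then $L\Gamma$ is the weight of the states visited in exactly one color.

Let $E$ and $O$ be the sets of blocks in $[N]$ with even and odd colors. Each has at least $(N-g)/2\ge N/3$ elements. A state visited in only one color is missed by $E$ or by $O$, so
$$0\le\Gamma\le\frac{u(U_E)+u(U_O)}L.$$
As $\lambda\le\theta N$, inequality (3.1) applies to the weight $4u/L$ on $E$ and on $O$. With (7.1) and Cauchy–Schwarz, it gives
$$\Lambda(2\Gamma)\le4W/L\le C\theta W.$$
By convexity, it remains to bound $\Lambda(2Z^{(h)})$ for each $h$.

*Step 2: decoupling.* Fix $h$. The set $I^{(h)}$ consists of $K$ segments of lengths $\ell_i\le Lg$, separated by gaps of $g$ blocks. By (7.8),
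$$K\le\frac{2N}{Lg}\le400\big(N\langle u\rangle+a\big)\le400a\big(e^{a/48}W+1\big).$$
Let $Z^*$ be the version of $Z^{(h)}$ with independent segments. Proposition 3.4, applied to $2u$, gives
$$\Lambda(2Z^{(h)})\le2\Lambda(2Z^*)+2K\,2^{-g}e^{0.28g}.$$
Since $a\le g$, the last term is at most $Ca(1+W)e^{-g/3}\le C\theta a(1+W)$.

*Step 3: independent segments.* Consider the martingale (7.4). By (7.8), $p_{x,i}\le\ell_i\bar q\le1/2$ on the support of $u$. Hence
$$\sum_xu_x^{(i)}\le2Z_{i-1},\qquad\langle u^{(i)}\rangle\le2\bar qZ_{i-1}.$$
Moreover, $\ell_i\langle4u^{(i)}\rangle\le g/25\le(4\theta)^{-1/8}$. Conditionally on the past, Proposition 3.5 therefore applies to $4u^{(i)}$ with parameter $4\theta$. For a universal $C_1$, we obtain
$$\mathbb Ee^{\pm4(Z^*-\mathbb EZ^*)-V}\le1,\qquad V=C_1\theta\bar q\sum_i\ell_iZ_{i-1}.$$
By Cauchy–Schwarz, $2\Lambda(2Z^*)\le\log\mathbb Ee^V$.

Each $Z_{i-1}$ is a conditional expectation of $Z^*\ge0$, and $\bar q\sum_i\ell_i\le a$. Jensen's inequality thus gives $\mathbb Ee^V\le\mathbb Ee^{C_1\theta aZ^*}$. If $c_0$ is small, then $C_1\theta a\le2$, and so
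$$2\Lambda(2Z^*)\le C_1\theta a\,\mathbb EZ^*+\Lambda(2Z^*).$$
All these quantities are finite, so $\Lambda(2Z^*)\le C_1\theta a\,\mathbb EZ^*$.

Finally, $I^{(h)}$ contains $E$ or $O$. Lemma 7.1, applied to each segment, gives $\mathbb EZ^*\le\sum_xu_xe^{-Nq_x/12}\le W$. $\square$

**Proof of Theorem 3.7.** Let $\varepsilon_0=\min(c_0/4,1/192)$ and $N=\lfloor n/T\rfloor$. If $N<1/\varepsilon_0$, then $T/n$ and $\rho_n$ are bounded below by universal constants, and the theorem follows from Hoeffding's lemma. Assume from now on that $N\ge1/\varepsilon_0$, and put
$$\rho=\sum_x\pi_xe^{-Nq_x/50}\le\rho_n.$$
We shall prove that
$$\Lambda(\lambda M_n)\le C\rho\lambda^2/N\qquad\text{for }0\le\lambda\le\varepsilon_0N.\tag{7.9}$$

*Step 1: grouping the states.* Suppose that $n=NT$ and $\sqrt N\le\lambda\le\varepsilon_0N$. Put $\varepsilon=\lambda/N$, and let $j_*\ge0$ be the largest integer with $2^{10j_*+2}\varepsilon\le c_0$. Partition the states into
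$$A_0=\{Nq_x\le1\},\qquad A_j=\{2^{j-1}<Nq_x\le2^j\}\quad(1\le j\le j_*),\qquad A_\infty=\{Nq_x>2^{j_*}\}.$$
Let $M^{(j)}=\pi(U_{[N]}\cap A_j)$. By convexity,
$$\Lambda(\lambda M_n)\le\sum_{j=0}^{j_*}2^{-j-2}\Lambda\big(2^{j+2}\lambda M^{(j)}\big)+\tfrac12\Lambda\big(2\lambda M^{(\infty)}\big).$$

For $j\le j_*$, apply Proposition 3.6 with $2^{j+2}\lambda$ in place of $\lambda$ and with $a=2^j$. Then $\theta=2^{2j+2}\varepsilon$ and $\theta a^8\le c_0$. If $A_j$ is infinite, exhaust it by finite sets and use bounded convergence. The $j$th term of the sum is at most
$$C4^j\varepsilon+C\varepsilon\lambda\sum_{x\in A_j}8^j\pi_xe^{-Nq_x/48}.$$
On $A_j$ we have $8^je^{-Nq_x/48}\le Ce^{-Nq_x/50}$. These terms therefore add up to at most $C(1+\varepsilon\lambda\rho)$.

On $A_\infty$ we have $\varepsilon(Nq_x)^{10}\ge2^{-12}c_0$, so $e^{-Nq_x/16}\le C\varepsilon e^{-Nq_x/50}$. Since $2\lambda\le N/96$, inequalities (7.1) and (3.1) give $\Lambda(2\lambda M^{(\infty)})\le C\varepsilon\lambda\rho$. Altogether,
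$$\Lambda(\lambda M_n)\le C\big(1+\rho\lambda^2/N\big).\tag{7.10}$$

*Step 2: small $\lambda$.* Still with $n=NT$, let $\lambda_0=\sqrt{N/\rho}\ge\sqrt N$.

If $\lambda_0\le\varepsilon_0N$, then (7.10) proves (7.9) for $\lambda\ge\lambda_0$. It also gives $\Lambda(\lambda_0M_n)\le C$, and (7.3) covers $\lambda\le\lambda_0$.

If $\lambda_0>\varepsilon_0N$, take $\lambda_1=\varepsilon_0N$. By (7.1) and (3.1), $\Lambda(\lambda_1M_n)\le\lambda_1\rho\le1/\varepsilon_0$. Then (7.3) gives $\Lambda(\lambda M_n)\le C(\lambda/\lambda_1)^2\lambda_1\rho$ for $\lambda\le\lambda_1$, which is (7.9).

*Step 3: general $n$.* We have $M_{(N+1)T}\le M_n\le M_{NT}$. With $k=\lceil N/2\rceil$, the convexity of $t\mapsto\mathbb EM_t$ and Lemma 7.1 give
$$\mathbb EM_{NT}-\mathbb EM_{(N+1)T}\le\frac{\mathbb EM_{kT}}{N+1-k}\le\frac{2\rho}N.$$
Applying the previous steps to $N$ and $N+1$, we obtain
$$\Lambda(\lambda M_n)\le C\rho\lambda^2/N+2\rho\lambda/N\qquad(0\le\lambda\le\varepsilon_0N).$$
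This proves (7.9) for $\lambda\ge1$, and (7.3) extends it to $\lambda\le1$.

*Step 4: conclusion.* Since $N\ge n/(2T)$, inequality (7.9) implies (ii). It also gives (i) and (iii) for $|\lambda|\le\varepsilon_0N$. For $\lambda>\varepsilon_0N$, use $0\le M_n\le1$ and the bound $\mathbb EM_n\le\rho$ from Lemma 7.1:
$$\log\mathbb Ee^{-\lambda(M_n-\mathbb EM_n)}\le\lambda\rho\le\frac{\rho\lambda^2}{\varepsilon_0N},\qquad\Lambda(\lambda M_n)\le\lambda\le\frac{\lambda^2}{\varepsilon_0N}.\qquad\square$$

### 7.5. Regular variation and applications

**Proof of Corollary 4.1.** By the union bound, a state with $1/(4n)\le\pi_x<1/(2n)$ is missed with probability at least $1/2$. By (4.1), the number of such states is of order $n^\alpha\mathcal L(n)$. So $\mathbb EM_n$ is at least of order $n^{\alpha-1}\mathcal L(n)$.

By (2.2), $v_n=O(n^{\alpha-2}\mathcal L(n))$, with a constant depending on $\alpha$ and $T$. For $s=c'\varepsilon^2n^\alpha\mathcal L(n)$ with $c'$ small, we thus have
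$$\sqrt{2v_ns}+CTs/n\le\varepsilon\,\mathbb EM_n.$$
Parts (i) and (ii) of Theorem 3.7 give the tail bound, and the Borel–Cantelli lemma gives the convergence. $\square$

**Proof of Corollary 5.1.** Take $T=4t_{\rm mix}$ and $N=n/T$. Let $\bar M_t$ be the expected missing mass of the stationary chain at time $t$. By the tail characterization of sub-Gaussian variables [4, Section 2.3], it suffices to show that, for $s\ge1$,
$$\mathbb P\big\{|M_n-\bar M_n|>C\sqrt{s/N}\big\}\le6e^{-s}.\tag{7.11}$$
Let $m=\lceil\sqrt{sN}\rceil$. If $N<4m$, then $\sqrt{s/N}\ge1/8$ and (7.11) is trivial. Assume that $N\ge4m$, so that $s\le m\le2\sqrt{sN}$.

Let $R=R_{[m]}$, let $U'$ be the set of states not visited at the times in $(mT,n]$, and let $I=\{2m+1,\dots,\lfloor N\rfloor\}$. Then $|I|\ge N/4$ and
$$0\le\pi(U')-M_n\le\pi(R\cap U_I).$$

The law of the path after time $mT$ is within $2^{-4m}\le e^{-s}$ of the stationary law in total variation. By convexity, $0\le\bar M_{n-mT}-\bar M_n\le m/N$. Theorem 3.7(iii) therefore gives
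$$|\pi(U')-\bar M_n|\le C\sqrt{s/N}$$
outside an event of probability at most $3e^{-s}$.

Given the first $m$ blocks, the law of the blocks in $I$ is also within $e^{-s}$ of the stationary law. Apply (3.1) with $u=\lambda\pi\mathbb I_R$ and $\lambda=|I|/96$, and use Markov's inequality. Outside an event of probability at most $2e^{-s}$,
$$\pi(R\cap U_I)\le\sum_{x\in R}w_xq_xe^{-|I|q_x/16}+\frac{96s}{|I|}\le\frac{16w(R)+96s}{|I|}.$$

Finally, Proposition 3.1 gives $\mathbb E_ye^{w(S_1)/4}\le2$ for every $y$, so $\mathbb Ee^{w(R)/4}\le2^m$. Hence $w(R)\le4(m+s)$ outside an event of probability at most $e^{-s}$. Combining the three estimates proves (7.11). $\square$

## References

[1] Ajtai, M., Komlós, J. and Szemerédi, E. (1987). Deterministic simulation in LOGSPACE. *Proc. STOC*.

[2] Ben-Hamou, A., Boucheron, S. and Ohannessian, M.I. (2017). Concentration inequalities in the infinite urn scheme for occupancy counts and the missing mass, with applications. *Bernoulli* **23**, 249–287.

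[3] Berend, D. and Kontorovich, A. (2013). On the concentration of the missing mass. *Electron. Commun. Probab.* **18**.

[4] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

[5] Černý, J., Teixeira, A. and Windisch, D. (2011). Giant vacant component left by a random walk in a random $d$-regular graph. *Ann. Inst. Henri Poincaré Probab. Stat.* **47**.

[6] Cohen, G., Peri, N. and Ta-Shma, A. (2021). Expander random walks: a Fourier-analytic approach. *Proc. STOC*.

[7] Finner, H. (1992). A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* **20**, 1893–1901.

[8] Garg, A., Lee, Y.T., Song, Z. and Srivastava, N. (2018). A matrix expander Chernoff bound. *Proc. STOC*.

[9] Gillman, D. (1998). A Chernoff bound for random walks on expander graphs. *SIAM J. Comput.* **27**.

[10] Good, I.J. (1953). The population frequencies of species and the estimation of population parameters. *Biometrika* **40**.

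[11] Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. *J. Math. Mech.* **17**.

[12] Khas'minskii, R.Z. (1959). On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* **4**.

[13] Le Gall, J.-F. (1986). Propriétés d'intersection des marches aléatoires. I. *Comm. Math. Phys.* **104**.

[14] Lezaud, P. (1998). Chernoff-type bound for finite Markov chains. *Ann. Appl. Probab.* **8**.

[15] McAllester, D. and Ortiz, L. (2003). Concentration inequalities for the missing mass and for histogram rule error. *J. Mach. Learn. Res.* **4**.

[16] McAllester, D. and Schapire, R.E. (2000). On the convergence rate of Good–Turing estimators. *Proc. COLT*.

[17] Nakul, M., Muthukumar, V. and Pananjady, A. (2025). Estimating stationary mass, frequency by frequency. *Proc. COLT*.

[18] Pananjady, A., Muthukumar, V. and Thangaraj, A. (2024). Just Wing It: near-optimal estimation of missing mass in a Markovian sequence. *J. Mach. Learn. Res.* **25**.

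[19] Paulin, D. (2015). Concentration inequalities for Markov chains by Marton couplings and spectral methods. *Electron. J. Probab.* **20**.

[20] Skorski, M. (2020). Missing mass concentration for Markov chains. arXiv preprint.

[21] Skorski, M. (2026). Leave-Window-Out: optimal variance and estimation rates for Markovian missing mass. arXiv:2612.00443.
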